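# Rigorous bounds on the critical point of O(2) φ⁴ field theory in three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Using correlation inequalities, we study the renormalized values of $\langle\phi^2\rangle/u$ and $r/u^2$ at the phase transition of three-dimensional O(2) $\phi^4$ theory. For the nearest-neighbor lattice theory, we prove that both lie in explicit intervals once the lattice spacing $a$ is small. We also prove that the finite-volume error in $\langle\phi^2\rangle/u$, in a Dirichlet box of side $L$, is $O\big((Lu)^{-1/4}\big)$, uniformly in $a$ and up to the critical point itself. No scaling hypothesis is used. The intervals are much wider than the error bars of existing simulations.

## I. Introduction

The first interaction correction to the transition temperature of a dilute Bose gas is controlled by the three-dimensional theory

$$S=\int d^3x\left[\tfrac12|\nabla\phi|^2+\tfrac12 r\phi^2+\frac{u}{4!}(\phi^2)^2\right],\qquad \phi=(\phi_1,\phi_2). \tag{1.1}$$

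Effective field theory [1,2] gives $\Delta T_{\rm c}/T_0\simeq c\,a_{\rm sc}n^{1/3}$, where $a_{\rm sc}$ is the scattering length, $n$ is the density, and

$$c=-\frac{128\pi^3}{\zeta(3/2)^{4/3}}\,\frac{\Delta\langle\phi^2\rangle_{\rm c}}{u}. \tag{1.2}$$

Here $\Delta\langle\phi^2\rangle_{\rm c}$ is the critical value of $\langle\phi^2\rangle$ minus its massless free-field value. Arnold and Moore [1] measured $\Delta\langle\phi^2\rangle_{\rm c}/u=-0.001198(17)$. They also found $r_{\rm c}/u^2=0.0019201(21)$, with $r$ defined in the $\overline{\rm MS}$ scheme at $\bar\mu=u/3$.

Other work [3–5] agrees with the first number, with De Palma and Guagnelli quoting $-0.001192(13)$. The second has been revised: Okuda [7] finds $0.001902(5)$, in agreement with the resummation of Pelissetto and Vicari [6], and traces the difference to the form of the continuum extrapolation. Every one of these determinations depends on an assumed form for an extrapolation or resummation.

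The purpose of this paper is to obtain results that need no such assumption. We use the nearest-neighbor lattice Laplacian, and define $r_{\rm c}$ as the point where the susceptibility diverges. Our first result is that, for all sufficiently small $ua$,

$$-0.0122<\frac{\Delta\langle\phi^2\rangle_{\rm c}}{u}<-2.9\times10^{-5}, \tag{1.3}$$

$$-0.0009<\frac{r_{\rm c}}{u^2}<0.0058 . \tag{1.4}$$

Through (1.2), the first line corresponds to $0.032<c<13.5$.

Our second result concerns the volume. Let $\langle\cdots\rangle_L$ refer to a cube of side $L$, centered on the origin, with $\phi=0$ outside. There is a constant $K$, independent of $a$, $r$ and $L$, such that for small $ua$, all $r\ge r_{\rm c}$ and all $Lu\ge K$,

$$0\le\frac{\langle\phi^2\rangle_\infty-\langle\phi^2(0)\rangle_L}{u}\le K(Lu)^{-1/4}. \tag{1.5}$$

It follows that, for $0\le r-r_{\rm c}\le u^2$,

$$0\le\frac{\Delta\langle\phi^2\rangle_{\rm c}-\Delta\langle\phi^2\rangle_r}{u}\le K\left(\frac{r-r_{\rm c}}{u^2}\right)^{1/5}. \tag{1.6}$$

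The uniformity in $a$ is the point of these two estimates. It allows the infinite-volume limit and the approach to $r_{\rm c}$ to be exchanged with the continuum limit. In particular, no jump in $\langle\phi^2\rangle$ can develop on the symmetric side of the transition as $a\to0$.

These results have three limitations:

- They do not improve the numerical precision of Refs. [1,5,7]. The gain is in what is proved.
- They do not cover the improved Laplacian or the periodic boxes of Ref. [1].
- They do not by themselves show that the two ratios converge as $a\to0$. Section V reduces convergence to two stated hypotheses.

The closest rigorous work is that of Brydges, Fröhlich and Sokal [10]. They controlled the continuum limit at weak coupling by combining the equation of motion with skeleton inequalities, derived from the random-walk representation of Ref. [9]. We take that strategy from them. To reach the critical point, we combine it with the infrared bound of Fröhlich, Simon and Spencer [8]. Our proof of (1.5) adapts the joining of walks across a plane, familiar from self-avoiding bridges [11]. For the quantum gas, Refs. [12,13] prove upper bounds on $\Delta T_{\rm c}/T_0$ of order $(a_{\rm sc}n^{1/3})^{1/2}$. We know of no published numerical bounds on the two constants, nor of an estimate like (1.5) for the two-component theory.

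Section II gives the lattice action and the known facts we use. Section III proves (1.3) and (1.4). Section IV proves (1.5) and (1.6), and Section V discusses the two limits together. The random-walk inequalities are derived in Appendix A, and the free-field integrals are collected in Appendix B.

## II. Lattice action and basic inequalities

### A. Action and units

We choose units with $u=3$, so that $\bar\mu=1$, and set $\psi=(\phi_1+i\phi_2)/\sqrt2$. We write $\int_x=a^3\sum_x$, and $\int_k$ for $\int d^3k/(2\pi)^3$ over the Brillouin zone. A hat denotes a Fourier transform and $*$ a convolution. The letter $K$ denotes constants independent of $a$, $r$ and $L$, which may change from line to line.

The action is

$$S=\int_x\left[\bar\psi(-\nabla^2+r_0)\psi+\tfrac12|\psi|^4\right],$$

where $-\nabla^2$ has symbol $\tilde k^2=\sum_i\tilde k_i^2$, with $\tilde k_i^2=a^{-2}(2-2\cos ak_i)$. Let $C_m$ be the lattice propagator with $\hat C_m=1/(\tilde k^2+m^2)$, and let $C=C_0$. The renormalized $r$ is defined by the two-loop matching [1]

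$$r_0=r-2C(0)+2s_a,\qquad s_a=\frac{\ln(6/a)+C_3}{16\pi^2},\qquad C_3\simeq0.08848 . \tag{2.1}$$

Let $G(x)=\langle\psi(x)\bar\psi(0)\rangle$ in the infinite-volume limit of Dirichlet boxes. We write $G_V(x,y)$ when a potential $V(x)\ge0$ is added to $r_0$. Define

$$\chi=\int_xG,\qquad r_{\rm c}=\inf\{r:\chi<\infty\},\qquad d=C(0)-G(0).$$

Then $\Delta\langle\phi^2\rangle/u=-2d/3$ and $r/u^2=r/9$. Critical values are limits as $r\downarrow r_{\rm c}$. We abbreviate $\beta=1/8\pi^2$.

### B. Known properties

The following facts are standard for the two-component nearest-neighbor model. See Ref. [14] for a review.

1. *Ginibre's inequalities* [15]. For any potential, $G_V\ge0$ and ${\rm Cov}\big(\psi(x)\bar\psi(y),|\psi(w)|^2\big)\ge0$. So $G_V$ decreases with $V$ and with $r$, and increases with the box.

2. *The symmetric phase* [8,9,16,17]. The value $r_{\rm c}$ is finite. For $r>r_{\rm c}$, $G$ decays exponentially and equals the limit taken with periodic boundary conditions. The function $\chi^{-1}(r)$ vanishes at $r_{\rm c}$ and obeys $0\le\chi^{-1}(r')-\chi^{-1}(r)\le r'-r$ for $r'>r$.

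3. *The infrared bound* [8]. For $r>r_{\rm c}$, $0\le\hat G\le\hat C$. With the Messager–Miracle-Solé inequalities, this gives [18,19]
$$G(x)\le K/(|x|+a). \tag{2.2}$$

4. *The spectral representation* [19,20]. For $r>r_{\rm c}$ and fixed $k_2,k_3$, there is a positive measure $\nu$ on $[0,1)$ with
$$\hat G(k)=\int d\nu(\lambda)\,\frac{1-\lambda^2}{(1-\lambda)^2+\lambda a^2\tilde k_1^2}. \tag{2.3}$$

We will often use one elementary observation, which we call *Fourier monotonicity*. Build a function by products and convolutions of functions with non-negative transforms. Then its transform, and hence its integral, increases with the transform of each factor.

### C. The equation of motion

For $r>r_{\rm c}$, integration by parts gives

$$(-\nabla^2+A)G=\delta+\Psi,\qquad A=r_0+2G(0)=\rho+2s_a,\qquad \rho\equiv r-2d, \tag{2.4}$$

where $\Psi(x)=2G(0)G(x)-\langle|\psi(x)|^2\psi(x)\bar\psi(0)\rangle$. Appendix A shows that, pointwise,

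$$0\le\Psi\le2G^3*G, \tag{2.5}$$

$$\Psi\ge\Big[2fG^3-4fG\,(G^2*G^2)-6G\,\big((fG^2)*G^2\big)\Big]*G \tag{2.6}$$

for any even function $f$ with $0\le f\le1$. With $f=1$ these are the skeleton inequalities of Ref. [10]. The weight $f$ will keep the last two terms finite at the critical point.

## III. Finding the critical point

In this section, $o(1)$ denotes an error that vanishes as $a\to0$.

### A. Upper bounds on $d$ and $r_{\rm c}$

By property 2, there is an $r_1>r_{\rm c}$ at which $\chi^{-1}=m^2$ with $m=1/6$. We work at $r=r_1$.

First we sharpen the infrared bound. By (2.3), $\hat G$ is an integral of reciprocals of positive affine functions of $\tilde k_1^2$, so $1/\hat G$ is concave in $\tilde k_1^2$. The same holds in the other two directions. The function $1/\hat G-\tilde k^2$ is therefore non-negative and concave in each $\tilde k_i^2\in[0,4/a^2]$, and it equals $m^2$ at $k=0$. Hence

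$$1/\hat G-\tilde k^2\ge m^2\prod_i\big(1-a^2\tilde k_i^2/4\big)\ge m^2\big(1-a^2\tilde k^2/4\big).$$

Using $\tilde k^2\hat G\le1$, we find

$$\hat G\le\hat C',\qquad C'\equiv(1+m^2a^2/4)\,C_m . \tag{3.1}$$

Let $d_m=C'(0)-G(0)$. Then $|C'-G|\le d_m$ everywhere, and $d=m/4\pi+d_m+o(1)$.

Summing (2.4) over $x$ gives $A=m^2+\Pi$, where $\Pi=m^2\int\Psi\le2\int G^3$. Equation (2.4) then becomes $C_m-G=C_m*(\Pi G-\Psi)$. Evaluate this at the origin, use (2.6) with $f=1$, and put $H=C_m*G$. The result is

$$d_m\le2\int_xG^3\,[H(0)-H]+10\int_xH\,G\,(G^2*G^2)+o(1). \tag{3.2}$$

In the second term, Fourier monotonicity lets us replace each $G$ by $C'$. In the first term, set $H'=C_m*C'$. Then $H(0)-H(x)\le H'(0)-H'(x)$, because $1-\cos k\cdot x\ge0$. Since $\int(C'^3-G^3)\ge0$,

$$\begin{aligned}\int G^3[H'(0)-H']&\le\int C'^3[H'(0)-H']+\int(C'-G)(C'^2+C'G+G^2)H'\\&\le\int C'^3[H'(0)-H']+3d_m\int C'^2H' .\end{aligned}$$

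Inserting the integrals (B4) gives

$$d_m\left(1-\frac1{16\pi^2m^2}+o(1)\right)\le\frac{\ln(4/3)}{64\pi^3m}+\frac{5}{6144\pi^2m^2}+o(1).$$

At $m=1/6$ this reads $0.77202\,d_m\le0.0038383+o(1)$. So $d_m\le0.004973$ for small $a$. Because $d$ decreases when $r$ is lowered,

$$d\le0.01824\qquad\text{for }r_{\rm c}<r\le r_1 . \tag{3.3}$$

This is the left-hand inequality of (1.3).

Next, $r_1=m^2+\Pi+2d-2s_a$, and property 2 gives $r_{\rm c}\le r_1-m^2$. With $\Pi\le2\int C'^3$ and (B1),

$$r_{\rm c}\le r_1-m^2\le2d+\beta\left(\tfrac12-\ln3m\right)+o(1)<0.0517 . \tag{3.4}$$

This is the right-hand inequality of (1.4). It also shows that $r_1<0.08$.

### B. Lower bound on $r_{\rm c}$

Now take any $r\in(r_{\rm c},r_1]$, and let $D=C-G$. Then $\hat D\ge0$ and $|D|\le D(0)=d$. Equation (2.4) says that $\tilde k^2\hat D=A\hat G-\hat\Psi$. For any $\alpha>0$, therefore,

$$0\le\int_k\hat C_\alpha\big(A\hat G-\hat\Psi\big)=d-\alpha^2\int_k\hat C_\alpha\hat D . \tag{3.5}$$

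We use the inequality in (3.5) here, and the equality in the next subsection. A bar will denote an average over $k$ with weight $\hat C_\alpha\hat C$. The total weight is $1/4\pi\alpha+o(1)$.

Take $f=e^{-\alpha|x|}$, which has a non-negative transform. Since $C_\alpha(x)\ge0$, we may insert (2.6) in (3.5):

$$\int_k\hat C_\alpha\hat G\,\big[A-2\widehat{fG^3}\big]\ge-\Theta,\qquad \Theta=\int_x(C_\alpha*C)\Big[4fC(C^2*C^2)+6C\big((fC^2)*C^2\big)\Big].$$

In $\Theta$ we have replaced $G$ by $C$, using Fourier monotonicity. We also have $\int f|C^3-G^3|\le3d\int fC^2$. So the function

$$B(k)=A+6d\int fC^2-2\widehat{fC^3}(k)$$

satisfies $\int_k\hat C_\alpha\hat G\,B\ge-\Theta$.

The function $B$ is smallest at $k=0$. Substituting $\hat G=\hat C-\hat D$, we obtain

$$\int_k\hat C_\alpha\hat C\,B\ge-\Theta+\frac d{\alpha^2}\min\{0,B(0)\}. \tag{3.6}$$

By (B5) and (B6), up to $o(1)$,

$$\bar B=\rho+\frac{3d}{2\pi\alpha}-\beta\left(\tfrac12-\ln\alpha-q_1\right),\qquad B(0)=\bar B-\beta q_1,\qquad 4\pi\alpha\,\Theta=\frac{\beta q_2}{\alpha},$$

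where

$$q_1=2\ln2-1\simeq0.386294,\qquad q_2=\frac{\pi\ln2}8+\frac{21\zeta(3)}{16\pi}\simeq0.774395 .$$

Put $\epsilon=4\pi d/\alpha$. When $\epsilon<1$, (3.6) gives

$$\bar B\ge-\frac{\beta q_2}\alpha-\beta\left(\frac{q_2}\alpha+q_1\right)\frac{\epsilon}{1-\epsilon}+o(1).$$

Choose $\alpha=0.8$. Then (3.3) gives $\epsilon/(1-\epsilon)\le22.1\,d$, and so

$$\rho\ge-0.63115\,\beta-(0.597+0.380)\,d+o(1)\ge-0.0080-d \tag{3.7}$$

for small $a$. Thus $r=\rho+2d\ge-0.0080$ for every $r\in(r_{\rm c},r_1]$. This proves the left-hand inequality of (1.4).

### C. Lower bound on $d$

We now insert (2.5) in (3.5), and use $\widehat{G^3}\le\widehat{C^3}$. With $B_2=A-2\widehat{C^3}$, this gives

$$d+\int_k\hat C_\alpha\hat D\,(B_2-\alpha^2)\ge\int_k\hat C_\alpha\hat C\,B_2 . \tag{3.8}$$

To bound the left side, note that $1-\cos k\cdot x\le\frac12\tilde k^2|x|^2$ on the lattice. Therefore

$$\widehat{C^3}\ge\widehat{C_1^3}\ge\int C_1^3-\tfrac12\tilde k^2\int|x|^2C_1^3 .$$

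We have $\int|x|^2C_1^3\to1/144\pi^2<10^{-3}$. Since $\rho<0.08$, (B1) shows that $B_2\le1+10^{-3}\tilde k^2$ for small $a$. For $\alpha\ge1$, the left side of (3.8) is then at most $1.001\,d$.

The right side is given by (B5), so

$$1.001\,d\ge\frac{\rho+\beta(\ln\alpha-\frac32)}{4\pi\alpha}+o(1). \tag{3.9}$$

Choose $\alpha=23$ and use (3.7). We find $290.4\,d\ge0.01271+o(1)$, and hence $d\ge4.37\times10^{-5}$ for small $a$. Letting $r\downarrow r_{\rm c}$ completes the proof of (1.3).

## IV. Volume dependence of $\Delta\langle\phi^2\rangle$

Throughout this section $r>r_{\rm c}$ and $a$ is small. Let $\Lambda_\ell=[-\ell,\ell]^3$, and let $G^L$ be the two-point function in the Dirichlet box of side $L=10\ell$. We will prove that, for $\ell\ge K$,

$$0\le G(x)-G^L(0,x)\le K\ell^{-1/4},\qquad x\in\Lambda_{\ell/2}. \tag{4.1}$$

The lower bound is Ginibre's inequality. Setting $x=0$ gives (1.5), and the case $r=r_{\rm c}$ follows by taking the limit.

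We need some notation from Appendix A. The function $G$ is a sum over walks $\omega$ with positive weights $z(t)$, where $t$ is the local time of the walk. Including a killing factor $e^{-\int Ut}$ in this sum defines a kernel $P_U\le G_U$. For potentials $U,V\ge0$, we have

$$G(x-y)\le P_U(x,y)+\int_vP_U(x,v)\,U(v)\,G(v-y), \tag{4.2}$$

$$G_V(x,y)\le G_{V+U}(x,y)+\int_vG_V(x,v)\,U(v)\,G_{V+U}(v,y). \tag{4.3}$$

### A. The propagator at large mass

Let $G_M$ be the propagator with $r$ replaced by $r+M$. We claim that there is an $M_0$ such that

$$\int G_M\le\frac4M,\qquad\int|x|^2G_M\le\frac K{M^2}\qquad\text{for all }M\ge M_0 . \tag{4.4}$$

For masses above $r_1$, (4.3) and (3.1) show that $G(0)$ decreases with $r$ at a rate of at most $\int C'^2$. This tends to $3/4\pi<1/4$. So $A$ increases at a rate of at least $1/2$, while $\int G^3$ decreases.

At $r_1$ we have $A-2\int G^3\ge-K$, by (3.1) and (3.7). Since $r\ge-0.008$, it follows that $A-2\int G_M^3\ge M/4$ at mass $r+M$, once $M$ is large.

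Summing (2.4) and using (2.5) now gives the first bound in (4.4). Multiplying (2.4) by $|x|^2$ before summing gives

$$\frac M4\int|x|^2G_M\le\left(6+2\int|x|^2G_M^3\right)\int G_M .$$

By (2.2), $\int|x|^2G_M^3\le K\int G_M$. This proves the second bound.

We will use (4.4) together with the following case of (4.3). If $V\ge M$ outside a cube $\Lambda$, take $U=M1_\Lambda$ to get

$$G_V(x,y)\le G_M(x-y)+M\int_{v\in\Lambda}G(x-v)\,G_M(v-y). \tag{4.5}$$

### B. A soft wall

Let $\Lambda=\Lambda_\ell$ and $M=h=\ell^{1/4}$. Let $W$ equal $M$ outside $\Lambda$ and zero inside. Write $P(y)=P_W(0,y)$, and define the flux into the wall by

$$\Phi=M\int_{y\notin\Lambda}P(y).$$

For $x\in\Lambda_{\ell/2}$, (4.2) and (2.2) give

$$G(x)-G_W(0,x)\le K\Phi/\ell . \tag{4.6}$$

Our task is to show that $\Phi\le K\ell^{3/4}$.

For a vector $\xi$, let $S_\xi=\{v\in\Lambda:v+\xi\notin\Lambda\}$. This set lies in three slabs of thickness at most $|\xi|$ along the faces of $\Lambda$. By (2.2),

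$$\int_{S_\xi}G\le K\ell|\xi|,\qquad\sup_w\int_{v\in S_\xi}G(w-v)^2\le K|\xi|\ln\left(2+\frac\ell{|\xi|}\right). \tag{4.7}$$

**Flux deep in the wall.** By (4.4), (4.5) and (4.7), the points outside $\Lambda_{\ell+h}$ contribute to $\Phi$ at most

$$M\int_{|y|>\ell}G_M+K\ell M^2\int_{|\xi|\ge h}|\xi|\,G_M(\xi)\le\frac{K\ell}h=K\ell^{3/4}. \tag{4.8}$$

**Joining a walk to a mirror image.** Let $\theta$ be the reflection in a plane $x_1=b$, where $b\in(\ell,\ell+h]$ is a multiple of $a/2$. Let $W^\theta$ be the reflected potential. The cubes $\Lambda$ and $\theta\Lambda$ are disjoint, so $W+W^\theta\ge M$ everywhere.

For any walk $\omega$ of duration $T$, it follows that

$$M\int_0^Tds\,\exp\left[-\int_0^sW(\omega)-\int_s^TW^\theta(\omega)\right]\le2 .$$

Indeed, replace $M$ by $W(\omega_s)+W^\theta(\omega_s)$ and keep only the matching exponential in each term. Each term is then a total derivative with integral at most 1.

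Sum this inequality over walks from $0$ to $\theta0$, and cut each walk at the time $s$. By (A3), the two pieces satisfy

$$z(t_1+t_2)\ge z(t_1)\,z(t_2)\left(1-\int_wt_1t_2\right).$$

Apply (A4) to each piece in the last term. The result is

$$2G(\theta0)\ge M\int_wP(w)P(\theta w)\,[1-I(w)],\qquad I(w)=\int_yG_W(w,y)\,G_{W^\theta}(w,y). \tag{4.9}$$

The quantity $I$ bounds the cost of intersections between the two pieces. Every $y$ lies outside $\Lambda$ or outside $\theta\Lambda$. By (4.5), the first possibility contributes at most

$$\int G_MG+M\int_\xi G_M(\xi)\int_{v\in S_\xi}G(w-v)\,G(w-v-\xi),$$

and the second is bounded in the same way.

Splitting the first integral at $|x|=M^{-1/2}$ bounds it by $KM^{-1/2}$. By Cauchy–Schwarz and (4.7), the integral over $v$ is at most $K(|\xi|+1/\ell)\ln\ell$. Equation (4.4) gives $\int|\xi|G_M\le KM^{-3/2}$. Altogether,

$$I(w)\le KM^{-1/2}\ln\ell\le\tfrac12$$

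for large $\ell$. So (4.9) and (2.2) yield

$$\int_wP(w)P(\theta w)\le\frac K{M\ell}. \tag{4.10}$$

**Flux near the surface.** Consider the slab $\ell<y_1\le\ell+h$. Any two of its points with the same $y_\perp=(y_2,y_3)$ are mirror images for exactly one allowed $b$. There are at most $Kh/a$ such values of $b$. Summing (4.10) over them gives

$$\int_{y_\perp}\left(\int_{\ell<y_1\le\ell+h}P\right)^2\le\frac{Kh}{M\ell}.$$

Each face of $\Lambda_{\ell+h}$ has area at most $K\ell^2$. By Cauchy–Schwarz, the six faces contribute at most $K(Mh\ell)^{1/2}=K\ell^{3/4}$ to $\Phi$. With (4.6) and (4.8), we conclude that

$$G(x)-G_W(0,x)\le K\ell^{-1/4}. \tag{4.11}$$

### C. A hard wall

We now raise the wall to infinity in steps. Define

$$M_j=4^jM,\qquad h_j=2^{-j/2}\ell,\qquad \ell_0=\ell,\qquad \ell_{j+1}=\ell_j+h_j .$$

Every $\ell_j$ is less than $5\ell$. Let $V_0=W$, and obtain $V_{j+1}$ from $V_j$ by raising it to $M_{j+1}$ outside $\Lambda_{\ell_{j+1}}$. By (4.3) and Cauchy–Schwarz,

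$$G_{V_j}(0,x)-G_{V_{j+1}}(0,x)\le4M_j\sup_{x'\in\Lambda_{\ell/2}}\int_{y\notin\Lambda_{\ell_{j+1}}}G_{V_j}(x',y)^2 .$$

Apply (4.5) with the cube $\Lambda_{\ell_j}$, and define $S_\xi$ using this cube. Only displacements $|\xi|\ge h_j$ contribute. Since $x'$ is far from the faces, $\int_{v\in S_\xi}G(x'-v)^2\le K|\xi|$. By Minkowski's inequality, the square root of the integral over $y$ is at most

$$\left(\int_{|y|\ge\ell/2}G_{M_j}^2\right)^{1/2}+KM_j\int_{|\xi|\ge h_j}|\xi|^{1/2}G_{M_j}(\xi)\le\frac K{M_jh_j^{3/2}} .$$

Step $j$ therefore costs at most $K/(M_jh_j^3)=K2^{-j/2}/(M\ell^3)$. The total cost is at most $K/(M\ell^3)$.

As $j\to\infty$ at fixed $a$, the potential tends to infinity outside $\Lambda_{5\ell}$, which imposes the Dirichlet condition there. Hence $\lim_jG_{V_j}\le G^L$. Together with (4.11), this proves (4.1).

### D. Dependence on $r$

Let $\varepsilon>0$. Applying (4.3) inside the box, and then (2.2), gives

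$$G^L_r(0,0)-G^L_{r+\varepsilon}(0,0)\le\varepsilon\int_{\Lambda_{5\ell}}G^2\le K\varepsilon\ell .$$

Combining this with (4.1), we find

$$G_r(0)-G_{r+\varepsilon}(0)\le K\big(\ell^{-1/4}+\varepsilon\ell\big).$$

Take $\ell$ proportional to $\varepsilon^{-4/5}$ and let $r\downarrow r_{\rm c}$. This proves (1.6).

## V. Interdependence of $Lu\to\infty$ and $ua\to0$

The preceding results are unconditional. By (1.3) and (1.4), the pair $(r_{\rm c},\Delta\langle\phi^2\rangle_{\rm c})$ has limit points as $a\to0$. To identify them, we introduce a hypothesis that concerns only the ultraviolet.

> **(H1)** In each fixed box, $G^L(0,x)-C(x)$ has a continuum limit, both at $x=0$ and after integration over any cube. The convergence is locally uniform in $r$, and the limit is continuous in $r$.

Finite-volume lattice convergence is known for one component [21]. We have not found the statement (H1) for two components in print, and we do not prove it. Given (H1), define the continuum theory by taking $a\to0$ first and then the monotone limit $L\to\infty$. Call its propagator $G_*$.

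Suppose that $r_{\rm c}(a)\to r_*$ along some sequence. Since (4.1) is uniform in $a$, the two limits can be exchanged. So $\Delta\langle\phi^2\rangle_{\rm c}$ converges along the same sequence to the continuum value of $\Delta\langle\phi^2\rangle$ at $r_*$. Likewise, integrals of the critical lattice propagator over cubes converge to those of $G_*$. By (2.2), $G_*(x)\le K/|x|$, so the continuum theory has no long-range order at $r_*$.

It is also massless there. To see this, use the wall of Section IV B with $M=M_0$ fixed. Summing (4.2) over $y$ gives

$$\chi\le\int_\Lambda G+\frac\Phi M+\Phi\chi .$$

Since $\chi$ diverges at $r_{\rm c}$, we must have $\Phi>1/2$ for $r$ close to $r_{\rm c}$. Bound the flux outside $\Lambda_{2\ell}$ by (4.4) and (4.5). At $r_{\rm c}$, and for every large $\ell$, we obtain

$$\frac12\le M_0\int_{\Lambda_{2\ell}\setminus\Lambda_\ell}G+\frac K{\ell^2}\left(1+\int_{\Lambda_\ell}G\right).$$

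This inequality passes to $G_*$. If $G_*$ were integrable, its right side would vanish as $\ell\to\infty$. Hence $\int G_*=\infty$.

Under (H1), then, every limit point of the lattice critical data is a critical point of the continuum theory. Both constants of Ref. [1] therefore exist as limits if one adds:

> **(H2)** The continuum theory has only one value of $r$ with infinite susceptibility and no long-range order.

This is the usual picture of a single second-order transition. We have not been able to prove it.

## Appendix A: Random-walk inequalities

### 1. The representation

Let $\int_{x\to y}$ denote the integral over continuous-time walks from $x$ to $y$, with generator $\nabla^2$ and arbitrary duration $T$. Normalize the local time $t$ so that $\int_wt(w)=T$. The representation of Ref. [9] is

$$G_V(x,y)=\int_{x\to y}z_V(t),\qquad z_V(t)=\left\langle\exp\left(-\int_w\left[(r_0+V+|\psi|^2)\,t+\tfrac12t^2\right]\right)\right\rangle_V, \tag{A1}$$

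$$\langle\psi(x)\bar\psi(y)\psi(x')\bar\psi(y')\rangle=F(x,y|x',y')+F(x,y'|x',y), \tag{A2}$$

where $F(x,y|x',y')=\int_{x\to y}z(t)\,G_t(x',y')$ and $z=z_0$.

From the definition, $z_V(t+t')=z_V(t)\,z_{V+t}(t')$. In particular, $F$ is symmetric in its two pairs of arguments.

These formulas hold in finite volume. For $r>r_{\rm c}$ they pass to infinite volume. This is because cutting a walk at its first exit from a large box bounds the weight of all such walks by a boundary sum of products $GG$, which decays exponentially.

Ginibre's inequality says that $|\psi(v)|^2$ and $|\psi(w)|^2$ have non-negative covariance in any potential. Therefore $\langle e^{-\int t|\psi|^2}\rangle_V$ increases with $V$, and so

$$z_{V+U}(t)\ge z_V(t)\,e^{-\int Ut},\qquad z(t+t')\ge z(t)\,z(t')\,e^{-\int tt'} . \tag{A3}$$

The first inequality shows that $P_U=\int z\,e^{-\int Ut}$ is at most $G_U$.

A factor $t(w)$ amounts to cutting the walk at a visit to $w$. Given a first piece with local time $t'$, the sum over the second piece is at most $G_{t'+U}\le G_U$. Thus

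$$\int_{x\to y}z(t)\,e^{-\int Ut}\,t(w)\le P_U(x,w)\,G_U(w,y). \tag{A4}$$

Now make the same cut in the identity

$$1=e^{-\int Ut}+\int_0^Tds\,U(\omega_s)\,e^{-\int_0^sU(\omega)} .$$

This gives (4.2). Repeating the argument with $z_V$ in place of $z$, and exchanging $x$ and $y$, gives (4.3).

### 2. Skeleton inequalities

We follow Ref. [10], keeping track of the position of one vertex. Define

$$\Gamma(x,y|x',y')=G(x,y)G(x',y')-F(x,y|x',y')\ge0,$$

and let $X_V(x,y;w)\ge0$ be the covariance of $\psi(x)\bar\psi(y)$ and $|\psi(w)|^2$. By (A2),

$$X_V(x,y;w)=G_V(x,w)G_V(w,y)-\Gamma_V(x,y|w,w)-\Gamma_V(x,w|w,y). \tag{A5}$$

Interpolating between $G$ and $G_t$ gives

$$\Gamma(x,y|x',y')=\int_w\int_0^1ds\int_{x\to y}z(t)\,t(w)\,X_{st}(x',y';w). \tag{A6}$$

By (A5), $X_{st}(x',y';w)\le G(x',w)G(w,y')$. With (A4), this yields

$$\Gamma(x,y|x',y')\le\int_wG(x,w)G(w,y)G(x',w)G(w,y'). \tag{A7}$$

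The same bound holds for $\Gamma_V$.

By (A2), $\Psi(y)=2\Gamma(0,0|0,y)$, so (A7) proves (2.5). For the lower bound, write $\Psi(y)=2\int_wJ(w,y)$, where $J\ge0$ is the integrand of the $w$ integral in (A6). Equations (A5) and (A7) give

$$X_{st}(0,y;w)\ge G_{st}(0,w)G_{st}(w,y)-2\int_vG(v)G(v-y)G(v-w)^2 .$$

The upper bound on $X$ gives

$$G_{st}(0,w)G_{st}(w,y)\ge G(w)G(w-y)-s\int_vt(v)\,G(v-w)\big[G(v)G(w-y)+G(w)G(v-y)\big].$$

The remaining integrals over the closed walk obey

$$G(w)^2-(G^2*G^2)(w)\le\int_{0\to0}z\,t(w)=F(0,w|w,0)\le G(w)^2,$$

$$\int_{0\to0}z\,t(w)\,t(v)\le2G(w)G(v)G(v-w).$$

The second line comes from cutting the walk twice, in either order. Collecting terms, with $\int_0^1s\,ds=\frac12$, we find

$$J(w,y)\ge\big[G^3-2G\,(G^2*G^2)\big](w)\,G(w-y)-3G(w)^2\int_vG(v-w)^2G(v)G(v-y).$$

Since $J\ge0$, we have $\Psi\ge2\int_wf(w)J(w,y)$. This is (2.6).

## Appendix B: Free-field integrals

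The definition of $C_3$ in Ref. [1] is equivalent to $2\int C_\mu C^2=2s_a+\beta(\frac12-\ln\mu)+o(1)$.

The lattice propagators are bounded by $K/(|x|+a)$, and they converge to their continuum values. Those with a mass decay exponentially. Also, $|C_m-C|\le Km$, and the convolutions $C_\alpha*C_m$ differ from their values at the origin by at most $K|x|$. Dominated convergence therefore gives

$$2\int C^3e^{-\mu|x|}=2s_a+\beta\left(\tfrac12-\ln\mu\right)+o(1), \tag{B1}$$

and the same formula for $2\int C_m^3$ with $\mu=3m$. It also lets us evaluate every ultraviolet-finite integral below in the continuum. There,

$$C_m*C_m=\frac{e^{-m|x|}}{8\pi m},\qquad C_\alpha*C=\frac1{4\pi\alpha}\int_0^1ds\,e^{-\alpha s|x|}, \tag{B2}$$

$$\widehat{C^2e^{-\mu|x|}}=\frac{\arctan(k/\mu)}{4\pi k},\qquad C^2*C^2=\frac1{256\pi|x|}. \tag{B3}$$

With $H'\to C_m*C_m$, the integrals needed in Section III A are

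$$\begin{aligned}2\int C_m^3[H'(0)-H']&=\frac{\ln(4/3)}{64\pi^3m},\qquad 6\int C_m^2H'=\frac1{16\pi^2m^2},\\ 10\int H'C_m(C_m^2*C_m^2)&=\frac{10}{8\pi m}\,\frac1{32\pi^4}\int_0^\infty\frac{\arctan^2(k/2m)}{k^2+4m^2}\,dk=\frac5{6144\pi^2m^2}.\end{aligned}\tag{B4}$$

For the averages in Sections III B and III C, combining (B1) and (B2) gives

$$2\,\overline{\widehat{fC^3}}=2s_a+\beta\left(\tfrac12-\ln\alpha-q_1\right)+o(1),\qquad 2\,\overline{\widehat{C^3}}=2s_a+\beta\left(\tfrac32-\ln\alpha\right)+o(1). \tag{B5}$$

We also use $\int fC^2\to1/4\pi\alpha$.

Finally, we evaluate the first term of $\Theta$ in position space and the second in momentum space. The transform of $(C_\alpha*C)\,C$ is $\arctan(\alpha/k)/4\pi\alpha^2k$, so

$$\Theta\to\frac{\ln2}{256\pi^2\alpha^2}+\frac3{128\pi^4\alpha^2}\int_0^\infty\arctan k\,\arctan\frac1k\;\frac{dk}k=\frac{\beta q_2}{4\pi\alpha^2}. \tag{B6}$$

The last integral equals $\frac14\int_0^\pi\varphi(\pi-\varphi)\,d\varphi/\sin\varphi=\frac74\zeta(3)$.
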